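\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,lmodern}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{crit}{Criterion}
\newtheorem{remark}{Remark}[section]

\newcommand{\scri}{\mathscr{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sv}{\mathcal{S}}
\newcommand{\Rv}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\Large\textbf{One-way gravitational radiation at infinity with negative cosmological constant: exact criterion and rigidity of AdS$_4$ boundary data}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
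\maketitle

\begin{abstract}
Fern\'andez-\'Alvarez and Senovilla proved that, for $\Lambda<0$, no tidal energy crosses infinity $\scri$ precisely when the Cotton--York and holographic stress tensors are proportional. For radiation crossing $\scri$ in a single direction they gave sufficient conditions. We obtain necessary and sufficient ones, with their proportionality theorem as the case of equality. The conditions are a sign for the flux along null directions and an inequality between scalar invariants of the two tensors. We translate them into a complete classification by principal null directions, which shows that one of these directions may oppose the flux. We also derive proportionality from weaker hypotheses. Seven observers suffice to establish it, and six never do. If the holographic pressures are positive, as near a Kerr--AdS black hole, it follows from the absence of incoming radiation alone, and in vacuum the ratio is then constant. Finally, strictly one-way radiation through a whole closed cut of $\scri$ is possible only for a torus, where it does occur in vacuum. The algebraic results hold for any matter content compatible with a regular conformal completion.
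\end{abstract}

\tableofcontents

\section{Introduction}

With a negative cosmological constant $\Lambda$, infinity is a timelike hypersurface $\scri$ that gravitational waves can cross in either direction. Fern\'andez-\'Alvarez and Senovilla \cite{FS} detect these waves through the flux of tidal energy, or superenergy \cite{Sen}, measured by observers tangent to $\scri$. Their main theorem says that the flux vanishes for all such observers if and only if
\begin{equation}\label{prop}
\beta D_{\alpha\beta}=\gamma C_{\alpha\beta},\qquad (\beta,\gamma)\neq(0,0),
\end{equation}
where $C$ and $D$ are, up to constant factors, the Cotton--York tensor of $\scri$ and the holographic stress tensor. This is stronger than the commutation of $C$ and $D$ proposed in \cite{CPT}. It has since been applied to holographic fluids \cite{ACDJR,Diaz}, type D black holes \cite{FS2} and photon rockets \cite{FS3}. For constant $\beta$ and $\gamma$, relation \eqref{prop} is a boundary condition of Robin type \cite{dH}. Sou\^etre \cite{Sou}, extending work of Friedrich \cite{Fr}, proved local existence and uniqueness for it in vacuum; see also \cite{WW}.

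Less is known about the corresponding inequality, which expresses that radiation only enters, or only leaves, the spacetime. It is shown in \cite{FS} that nothing leaves if no principal null direction (PND) points outwards, and two families of one-way data are exhibited there. We are not aware of any necessary and sufficient condition in the literature. The aim of this paper is to find one, and to determine when one-way radiation can be imposed at $\scri$.

We use the setting of \cite{FS}. The unphysical metric $g=\Omega^2\hat g$ has signature $(-,+,+,+)$, and the spacetime is oriented and time oriented. The unit normal $n$ to $\scri=\{\Omega=0\}$ points towards the physical spacetime. The Weyl tensor divided by $\Omega$ is assumed to extend smoothly to $\scri$, and is denoted by $d_{\alpha\beta\gamma}{}^\delta$. Its dual and its Bel--Robinson tensor are
\[
{}^*d_{\alpha\mu\beta\nu}=\tfrac12\eta_{\alpha\mu}{}^{\rho\sigma}d_{\rho\sigma\beta\nu},\qquad
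\mathcal D_{\alpha\beta\gamma\delta}=d_{\alpha\mu\gamma}{}^{\nu}d_{\delta\nu\beta}{}^{\mu}+{}^*d_{\alpha\mu\gamma}{}^{\nu}\,{}^*d_{\delta\nu\beta}{}^{\mu}.
\]
At $\scri$ the tensor $d$ is equivalent to the pair of symmetric, traceless, tangent tensors
\begin{equation}
D_{\alpha\beta}=n^\mu n^\nu d_{\alpha\mu\beta\nu},\qquad C_{\alpha\beta}=n^\mu n^\nu\,{}^*d_{\alpha\mu\beta\nu}.
\end{equation}
The divergence of $C$ within $\scri$ always vanishes, and that of $D$ vanishes in vacuum.

Regard $C$ and $D$ as endomorphisms of the tangent space of $\scri$, and define
\begin{align}
\Sv&:=2\tr C^2\,\tr D^2-2(\tr CD)^2+\tr\big([C,D]^2\big),\label{S}\\
\Rv&:=\Res\Big(\tr(\beta D-\gamma C)^2,\ \det(\beta D-\gamma C)\Big).\label{R}
\end{align}
Here $\Res$ is the Sylvester resultant of a quadratic and a cubic form in $(\beta,\gamma)$. Explicitly, if $\tr D^2\ne0$ and $s_1,s_2$ are the roots of $\tr(sD-C)^2$, then
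\[
\Rv=(\tr D^2)^3\det(s_1D-C)\det(s_2D-C).
\]
Our main result, Theorem \ref{main}, is that the flux has a single sign for all observers exactly when it has a single sign on the null directions of $\scri$ and
\begin{equation}\label{b}
\tr(\beta D-\gamma C)^2\ \text{ is positive definite in }(\beta,\gamma),\qquad\text{or}\qquad \Sv^3\geq27\,\Rv .
\end{equation}

Section \ref{sec:flux} recalls the criteria and expresses the flux through binary quartics. Section \ref{sec:cov} proves the main result and finds the least number of observers needed to establish \eqref{prop}. Section \ref{sec:pnd} gives the classification by PNDs. Section \ref{sec:bc} shows that the one-way condition often forces \eqref{prop} with constant coefficients, and obtains a topological obstruction.

\section{Characterisation of the flux at infinity}\label{sec:flux}

Causal vectors are always non-zero and future pointing. An \emph{observer} is a unit timelike vector tangent to $\scri$. The transverse flux of tidal energy is the cubic form
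\begin{equation}\label{flux}
\begin{split}
\F(u)&:=-\mathcal D_{\alpha\beta\gamma\delta}\,n^\alpha u^\beta u^\gamma u^\delta\\
&\phantom{:}=4\epsilon_{\alpha\beta\gamma}u^\alpha(Du)^\beta(Cu)^\gamma+2g(u,u)\,\epsilon_{\alpha\beta\gamma}u^\alpha C^\beta{}_\tau D^{\tau\gamma}
\end{split}
\end{equation}
on vectors tangent to $\scri$, where $\epsilon_{\beta\mu\nu}=n^\alpha\eta_{\alpha\beta\mu\nu}$. The second line follows from the splitting of $\mathcal D$ in \cite[Appendix A]{FS}. The following pointwise criteria were introduced in \cite{FS}.

\begin{crit}\label{c1}
Radiation is absent if $\F(u)=0$ for every observer $u$.
\end{crit}
\begin{crit}\label{c2}
Outgoing radiation is absent if $\F(u)\ge0$ for every observer $u$. Incoming radiation is absent if $\F(u)\le0$ for every observer $u$.
\end{crit}

We call the radiation \emph{one-way} if either condition in Criterion \ref{c2} holds; this includes the case $\F=0$. We call it \emph{strictly incoming} (\emph{strictly outgoing}) if $\F>0$ ($\F<0$) on all causal vectors tangent to $\scri$, and \emph{strictly one-way} in either case.

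\begin{remark}\label{interior}
The substitution $C\to-C$ reverses the sign of $\F$, so it is enough to study $\F\ge0$. The strictly incoming pairs $(C,D)$ form the interior of the set of pairs without outgoing radiation. Indeed, strict positivity is an open condition because the causal directions form a compact set. Conversely, for fixed causal $u$, $\F(u)$ is a non-zero bilinear form in $(C,D)$, so it takes negative values arbitrarily close to any of its zeros.
\end{remark}

Choose an orthonormal frame $(e_0,e_1,e_2)$ at a point of $\scri$, with $e_0$ an observer and $\epsilon_{012}=1$. For $u=te_0+w_1e_1+w_2e_2$ put
\[
a=t+w_1,\qquad b=w_2,\qquad c=t-w_1,\qquad w=w_1+iw_2 .
\]
Then $g(u,u)=b^2-ac$, and the closed future cone is given by $a,c\ge0$, $ac\ge b^2$. Every symmetric traceless tensor $X$ has the form
\begin{equation}\label{Xuu}
X(u,u)=X_0a^2+4X_1ab+2X_2(ac+2b^2)+4X_3bc+X_4c^2 .
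\end{equation}
On the null vector $L(x)$ with $(a,b,c)=(1,x,x^2)$ this is the quartic $X(x)=\sum_k\binom4kX_kx^k$. Zeros of quartics are counted with multiplicity, and $x=\infty$ is included as a real point.

We also parametrise the null directions by $L_\theta=e_0+\cos\theta\,e_1+\sin\theta\,e_2$, so that $x=\tan(\theta/2)$, and write
\begin{equation}\label{Phi}
\Phi(\theta):=(D+iC)(L_\theta,L_\theta)=e^{-2i\theta}P(e^{i\theta}),\qquad P(z)=\sum_{k=0}^4\binom4k\phi_kz^{4-k}.
\end{equation}
Up to normalisation and phases, the $\phi_k$ are the rescaled Weyl scalars in a tetrad with real null directions $e_0\pm n$. Finally, introduce the minors
\[
p_{jk}=D_jC_k-D_kC_j,\qquad \pi_{jk}=\phi_j\bar\phi_{4-k}-\phi_k\bar\phi_{4-j},
\]
and the cubic
\begin{equation}\label{Q}
\begin{split}
Q_p(a,b,c)={}&p_{01}a^3+3p_{02}a^2b+3(p_{03}+p_{12})ab^2+(p_{04}+2p_{13})b^3\\
&+3(p_{14}+p_{23})b^2c+3p_{24}bc^2+p_{34}c^3+3ac\,(p_{12}a+2p_{13}b+p_{23}c).
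\end{split}
\end{equation}
The cubic $Q_\pi$ is obtained by replacing $p_{jk}$ with $\pi_{jk}$. The next lemma is proved in Appendix \ref{appA}.

\begin{lemma}\label{dict}
The flux is
\begin{equation}\label{FQ}
\F(u)=8\,Q_p(a,b,c)=4\,Q_\pi(w,t,\bar w).
\end{equation}
On null vectors it reduces to a Wronskian,
\begin{equation}\label{Wr}
\F(L(x))=2\big[D(x)C'(x)-C(x)D'(x)\big],\qquad \F(L_\theta)=2\im\big(\bar\Phi\,\partial_\theta\Phi\big).
\end{equation}
If $d\neq0$, its PNDs, with their multiplicities, are the directions of
\begin{equation}\label{kz}
k_z=(1+|z|^2)e_0+2\re z\,e_1+2\im z\,e_2+(1-|z|^2)\,n ,
\end{equation}
where $z$ runs over the zeros of $P$ and $k_\infty=e_0-n$. These correspond to the zeros of $D(x)+iC(x)$ through $z=(1+ix)/(1-ix)$. In particular, a PND points inwards if and only if $|z|<1$, that is, $\im x>0$.
\end{lemma}

\begin{remark}\label{equality}
Two polynomials with zero Wronskian are linearly dependent. Hence $\F$ vanishes on the null cone if and only if \eqref{prop} holds, and then it vanishes identically. This recovers Theorem 1 of \cite{FS}.
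\end{remark}

\section{The covariant formulation of one-way radiation}\label{sec:cov}

We call the tensors $\beta D-\gamma C$, with real $(\beta,\gamma)\neq(0,0)$, the \emph{members of the pencil}.

\begin{thm}[Exact criterion for one-way radiation]\label{main}
The following statements hold at every point of $\scri$.
\begin{enumerate}
\item Outgoing radiation is absent if and only if \eqref{b} holds and
\begin{equation}\label{a}
\epsilon_{\alpha\beta\gamma}L^\alpha(DL)^\beta(CL)^\gamma\ge0\qquad\text{for all null $L$ tangent to $\scri$.}
\end{equation}
Incoming radiation is absent if and only if \eqref{b} and the reverse of \eqref{a} hold. Equality in \eqref{a} for all $L$ is equivalent to \eqref{prop}.
\item The radiation is strictly one-way if and only if no member of the pencil has a repeated eigenvalue and, in addition, either the eigenvalues of $D$ are all real or $\Sv^3>27\Rv$.
\end{enumerate}
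\end{thm}

\begin{proof}
If $C$ and $D$ are dependent, then $\F=0$, $\Sv=\Rv=0$ and some member vanishes, so both statements hold. Assume from now on that they are independent. Condition \eqref{a} says that $\F\ge0$ on null vectors, and is necessary by continuity. For the first statement we therefore assume \eqref{a} and show that $\F\geq0$ on timelike vectors if and only if \eqref{b} holds. The version for incoming radiation follows because \eqref{b} is invariant under $C\to-C$.

The real cubic form $\det(\beta D-\gamma C)$ has a real zero, so there is a member $X\neq0$ with non-trivial kernel. We may rescale $X$ freely, and then choose a member $Y$ with $X\wedge Y=D\wedge C$. Replacing $(D,C)$ by $(X,Y)$ is a unimodular substitution, and changes neither the minors nor $\Sv$ and $\Rv$. Acting on columns $(a,2b,c)$, the tensor \eqref{Xuu} has the matrix
\begin{equation}\label{matrix}
X=\begin{pmatrix}-2X_2&-2X_3&-2X_4\\4X_1&4X_2&4X_3\\-2X_0&-2X_1&-2X_2\end{pmatrix}.
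\end{equation}
We distinguish three cases. The invariants needed in them are computed in Appendix \ref{appB}.

\medskip
\noindent\emph{Case 1: the kernel of $X$ contains a null vector.}
Adapt the frame so that this vector is along $(0,0,1)$. Then $X_2=X_3=X_4=0$ and $\tr X^2=\det X=0$. Thus the first alternative in \eqref{b} fails and $\Rv=0$. By \eqref{Snull}, condition \eqref{b} becomes
\begin{equation}\label{case1}
p_{12}p_{14}-p_{13}^2\ge0 .
\end{equation}
Since $p_{23}=p_{24}=p_{34}=0$, the cubic $Q_p$ is an affine function of $c$ with slope $3q$, where
\[
q(a,b)=p_{12}a^2+2p_{13}ab+p_{14}b^2 .
\]
Timelike vectors have $a>0$ and $c>b^2/a$, and $Q_p\geq0$ at $c=b^2/a$. Hence outgoing radiation is absent if and only if $q$ is positive semidefinite. This implies \eqref{case1}.

Conversely, assume \eqref{case1}. The polynomial
\[
Q_p(1,x,x^2)=p_{01}+3p_{02}x+3(p_{03}+2p_{12})x^2+(p_{04}+8p_{13})x^3+3p_{14}x^4
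\]
is non-negative, so $p_{14}\ge0$. If $p_{14}>0$, then $q\geq0$. If $p_{14}=0$, then also $p_{13}=0$. As $p_{1k}=X_1Y_k$ for $k\geq2$, either $X_1=0$ and $q=0$, or $Y_3=Y_4=0$. In the last case $p_{03}=p_{04}=0$, the polynomial has degree at most two, and its coefficient $6p_{12}$ is non-negative. Again $q\ge0$.

\medskip
\noindent\emph{Case 2: the kernel of $X$ contains a spacelike vector and no null vector.}
Take $e_2$ in the kernel. Then $X(x)=X_0+X_4x^4$ with $X_0X_4\neq0$. If $X_0X_4>0$, the quotient $Y(x)/X(x)$ is a smooth function on the circle of null directions. It is monotone by \eqref{Wr} and \eqref{a}, hence constant, contrary to independence. So $X_0X_4<0$. After a boost, a rescaling, and the addition of a multiple of $X$ to $Y$, the coefficients are
\begin{equation}\label{nf}
X=(1,0,0,0,-1),\qquad Y=(y_0,y_1,y_2,y_3,y_0).
\end{equation}
The variables $a$ and $c$ now separate:
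\begin{equation}\label{sep}
Q_p=(y_1a^3+3y_2a^2b+3y_3ab^2)+(y_3c^3+3y_2c^2b+3y_1cb^2)+2y_0b^3 .
\end{equation}
Put
\[
m=y_1y_3,\quad \sigma=y_1^2+y_3^2,\quad \delta=m-y_2^2,\quad \kappa=3my_2-2y_2^3,\quad T=2m^2y_0-\kappa\sigma .
\]
Appendix \ref{appB} gives
\begin{equation}\label{Delta}
\Delta:=\frac{\Sv^3-27\Rv}{27\cdot2^{17}}=4m^2y_0^2-4\kappa\sigma y_0+(4m-3y_2^2)\sigma^2,\qquad m^2\Delta=T^2+4\delta^3\sigma^2 .
\end{equation}
Since $\tr X^2=-8$, condition \eqref{b} means $\Delta\ge0$. Expanding $Q_p(1,x,x^2)\geq0$ at $x=0$ and $x=\infty$ shows that $y_1,y_3\ge0$, and that $y_2=0$ if $m=0$.

Suppose first that $\delta\ge0$. Then $\Delta\geq0$, by the second formula in \eqref{Delta} if $m>0$ and by the first if $m=0$. Moreover,
\begin{equation}\label{mono}
\partial_aQ_p=3(y_1a^2+2y_2ab+y_3b^2)\ge0 ,
\end{equation}
so that $Q_p(a,b,c)\ge Q_p(b^2/c,b,c)\ge0$ on timelike vectors. Both sides of the claimed equivalence are true.

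Suppose next that $\delta=-r^2$ with $r>0$. Then $y_2\ne0$, so $m>0$ and $|y_2|>r$. Changing the signs of $b$, $y_0$ and $y_2$ together preserves $Q_p$, $\Delta$ and the future cone, so we may assume $y_2<0$. For $b\le0$ and $a\geq 0$, inequality \eqref{mono} still holds, and it gives $Q_p\ge0$ on that part of the cone. By homogeneity, only the closed region
\[
K=\{b=1,\ a>0,\ c>0,\ ac\ge1\}
\]
remains. With $A=y_1a+y_2$ and $B=y_3c+y_2$, formula \eqref{sep} becomes
\begin{equation}\label{AB}
m^2Q_p(a,1,c)=y_3^2(A^3+3\delta A)+y_1^2(B^3+3\delta B)+T .
\end{equation}
This function is non-negative on $\partial K$ and tends to $+\infty$ at infinity in $K$. Its only local minimum in the plane is at $A=B=r$. That point lies in the interior of $K$, because there $a,c>0$ and $ac=(|y_2|+r)/(|y_2|-r)>1$. Consequently, outgoing radiation is absent if and only if
\begin{equation}\label{Tmin}
T-2r^3\sigma\ge0 .
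\end{equation}
The two saddle points $(A,B)=\pm(r,-r)$ have $a,c>0$ and $ac=1$, so they are null vectors. The values of \eqref{AB} at them add up to $2T$, whence $T\ge0$. Therefore \eqref{Tmin} is equivalent to $T^2-4r^6\sigma^2\geq0$, which is $\Delta\geq 0$.

\medskip
\noindent\emph{Case 3: the kernel of $X$ contains a timelike vector.}
Take $e_0$ in the kernel. After a rotation and a rescaling, $X(L_\theta,L_\theta)=\cos2\theta$. Up to non-zero constants, the $\pi_{jk}$ are the minors of the Fourier coefficients of $X$ and $Y$, so $\pi_{12}=\pi_{13}=\pi_{23}=0$. By \eqref{Q} and \eqref{FQ}, the flux at $t=1$ is then a polynomial in $w$ plus a polynomial in $\bar w$. It is thus harmonic in the velocity disc $|w|\le1$. By \eqref{a} and the minimum principle, outgoing radiation is absent.

It remains to verify \eqref{b}. The quartic $X(x)$ has four simple, finite, real zeros $x_j$, so
\[
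\frac{Y(x)}{X(x)}=\text{const}+\sum_{j=1}^4\frac{\mu_j}{x_j-x}.
\]
The derivative is non-negative by \eqref{a}. Hence $\mu_j\ge0$, and by independence they are not all zero. It follows that
\begin{equation}\label{herglotz}
\im\frac{Y(x)}{X(x)}\ \text{ has the sign of }\ \im x .
\end{equation}
Every member $Z$ of the pencil therefore has only real zeros. Its discriminant \eqref{disc} is non-negative, that is, $(\tr Z^2)^3\ge54(\det Z)^2$. Either $\tr Z^2>0$ for all members, and \eqref{b} holds, or some member $Z$ is nilpotent. In the second case the image of the last non-zero power of $Z$ lies in both the kernel and the image of $Z$. These are orthogonal, so the kernel contains a null vector. Case 1, applied to $Z$, then gives \eqref{b}. This proves the first statement.

\medskip
\noindent\emph{The strict criterion.}
By \eqref{disc}, a member has a repeated eigenvalue exactly when its quartic has a multiple zero. If the Wronskian \eqref{Wr} vanishes at a real point, some member has a multiple zero there. Suppose instead that it has no real zero. Then all real zeros of all members are simple, and $C/D$ is a covering map of the real projective line. Each member thus has a real zero, and so at most one pair of non-real zeros. Its four zeros are distinct. We conclude that no member has a repeated eigenvalue if and only if $\F$ has no zero on null vectors.

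Assume that this holds, with $\F>0$ on null vectors. The discriminant has a constant sign on the pencil, so $D$ has only real eigenvalues if and only if $X$ does. Case 1 is excluded, since there $X$ is nilpotent. In Case 3 the eigenvalues of $X$ are real, and $\F>0$ by the minimum principle.

In Case 2 the eigenvalues of $X$ are $0,\pm2i$, and $m>0$. We must show that $\F>0$ on the cone if and only if $\Delta>0$. If $\delta<0$, this is the argument above with strict inequalities. If $\delta\ge0$, then $\F>0$ by \eqref{mono}. Also $\Delta>0$: this is clear for $\delta>0$, while for $\delta=0$ the number $T$ is the value of \eqref{AB} at $A=B=0$, where $ac=1$, so $T\neq0$.
\end{proof}

\begin{remark}
Condition \eqref{a} is the non-negativity of one polynomial of degree at most six in one variable, and \eqref{b} involves no choice of vector. A change of conformal gauge multiplies the endomorphisms $C$ and $D$ by a common positive factor. As $\Sv^3$ and $\Rv$ both have degree twelve, all the conditions are gauge independent. The invariant theory of pencils of binary quartics is classical, see \cite{Wall}; we claim no novelty for $\Sv$ and $\Rv$ as algebraic objects.
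\end{remark}

\begin{remark}\label{example}
Condition \eqref{b} cannot be dropped. Consider
\begin{equation}\label{ex}
D(u,u)=4tw_1,\qquad C(u,u)=2\lambda(t^2+w_1^2)+8tw_2-\tfrac52(t^2-w_1^2+2w_2^2),
\end{equation}
which is \eqref{nf} with $y_0=\lambda$, $y_1=y_3=1$ and $y_2=-5/4$. Here $Q_p(1,x,x^2)=x^3f(x+1/x)$, where $f(s)=s^3-\frac{15}4s^2+\frac{15}2+2\lambda$. The minimum of $f$ on $s\ge2$ is $2\lambda-\frac5{16}$, and its maximum on $s\le-2$ is $2\lambda-\frac{31}2$. So the flux is positive on all null vectors exactly when $\frac5{32}<\lambda<\frac{31}4$. On the other hand,
\[
\Delta=4(\lambda-1)\left(\lambda+\tfrac{11}{16}\right),\qquad \F(2e_0+e_2)=16(\lambda-1).
\]
For $1<\lambda<\frac{31}4$ the radiation is strictly incoming. For $\frac5{32}<\lambda<1$ all sufficiently fast observers measure an incoming flux, but an observer with speed $1/2$ measures an outgoing one.
\end{remark}

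\subsection{Rescaled Weyl scalars and the least number of observers}

For the observer $e_0$, formula \eqref{FQ} gives the combination of scalars found in \cite{FS},
\begin{equation}\label{rest}
\F(e_0)=4\left(|\phi_0|^2-|\phi_4|^2+2|\phi_1|^2-2|\phi_3|^2\right).
\end{equation}
Criterion \ref{c1} imposes its vanishing in every frame. Finitely many frames are enough.

\begin{thm}[Seven observers]\label{seven}
Let $0<v\le1$ and let $\theta_1,\dots,\theta_7$ be distinct modulo $2\pi$. If $\F$ vanishes on the seven vectors $e_0+v(\cos\theta_j\,e_1+\sin\theta_j\,e_2)$, then \eqref{prop} holds. For any six vectors tangent to $\scri$ there is a linearly independent pair $(C,D)$ whose flux vanishes on all six.
\end{thm}

\begin{proof}
The function $Q_\pi(ve^{i\theta},1,ve^{-i\theta})$ is a trigonometric polynomial of degree at most three. With seven zeros it vanishes identically, which gives $\pi_{01}=\pi_{02}=\pi_{24}=\pi_{34}=0$ and
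\[
\pi_{03}=-(1+v^2)\pi_{12},\qquad \pi_{14}=-(1+v^2)\pi_{23},\qquad \pi_{04}=-(2+6v^2)\pi_{13}.
\]
The Pl\"ucker relations $\pi_{ij}\pi_{kl}-\pi_{ik}\pi_{jl}+\pi_{il}\pi_{jk}=0$ with indices $0123$, $1234$ and $0134$ reduce to
\[
\pi_{03}\pi_{12}=0,\qquad \pi_{14}\pi_{23}=0,\qquad \pi_{04}\pi_{13}=\pi_{03}\pi_{14}.
\]
Hence all minors vanish, and $C$ and $D$ are dependent.

For the second claim we use a parity argument familiar from control theory \cite{BB}. Each equation $\F(u)=0$ is a real linear equation in the Pl\"ucker coordinates $p_{jk}$ of a plane in $\mathbb R^5$. The Grassmannian of planes in $\mathbb C^5$ has dimension six and degree five \cite[Lecture 19]{Harris}. Six generic real hyperplanes meet it in five points, which are permuted by conjugation, so one of them is real. The real Grassmannian is compact, so a limit gives a real common point for any six real hyperplanes.
\end{proof}

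\section{Classification by the PNDs at $\scri$}\label{sec:pnd}

Let $N_+$ and $N_-$ be the numbers of PNDs $k_i$ with $g(n,k_i)>0$ (inward) and $g(n,k_i)<0$ (outward). Their difference is an average of the flux.

\begin{lemma}\label{sumrule}
If $d\ne0$, then
\begin{equation}\label{poisson}
\F(L_\theta)=|\Phi(\theta)|^2\sum_i\frac{g(n,k_i)}{-g(L_\theta,k_i)},\qquad
\frac1{2\pi}\int_0^{2\pi}\frac{\F(L_\theta)}{|\Phi(\theta)|^2}\,d\theta=N_+-N_- ,
\end{equation}
where the sum runs over the PNDs not tangent to $\scri$. If no PND is tangent, $\Phi$ has no zeros and its winding number is $(N_+-N_-)/2$.
\end{lemma}

\begin{proof}
Away from the finitely many zeros of $\Phi$, \eqref{Wr} reads $\F(L_\theta)=2|\Phi|^2\partial_\theta\arg\Phi$. By \eqref{kz},
\[
2\,\partial_\theta\arg(e^{i\theta}-z)-1=\frac{1-|z|^2}{|e^{i\theta}-z|^2}=\frac{g(n,k_z)}{-g(L_\theta,k_z)} .
\]
Summing over the four zeros of $P$, with a zero at infinity contributing $-1$, gives the first formula. The middle expression is the Poisson kernel. Its mean is $1$ for $|z|<1$ and $-1$ for $|z|>1$, which gives the remaining claims.
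\end{proof}

Call two distinct PNDs a \emph{mirror pair} if they are exchanged by the reflection $n\to-n$, which is $z\to1/\bar z$. Equivalently, $n$ lies in their plane. From the four PNDs, listed with multiplicity, delete the tangent ones and as many mirror pairs as possible. Let $\nu_+$ and $\nu_-$ be the numbers of inward and outward PNDs left, and set $\nu_\pm=0$ if $d=0$. Note that $\nu_+-\nu_-=N_+-N_-$.

\begin{thm}[One-way radiation and algebraic classification]\label{pnd}
Radiation is absent if and only if $\nu_+=\nu_-=0$. Moreover:
\begin{enumerate}
\item If $\nu_-=0$, outgoing radiation is absent.
\item If $\nu_->0$ and $\nu_-\ge\nu_+$, outgoing radiation is present.
\item In the remaining cases, $(\nu_+,\nu_-)=(2,1)$ or $(3,1)$, outgoing radiation is absent if and only if the sum in \eqref{poisson} is non-negative for all $\theta$ and $\Sv^3\ge27\Rv$.
\end{enumerate}
The statements for incoming radiation follow by exchanging $\nu_+$ with $\nu_-$ and reversing the sign of the sum.
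\end{thm}

\begin{proof}
We may assume $d\neq0$. Then $\nu_+=\nu_-=0$ means that the zeros of $D(x)+iC(x)$ are invariant under conjugation. This holds exactly when the polynomial is a complex multiple of a real one, which is \eqref{prop}.

For item 1 we use the argument behind the energy-delay property of minimum-phase filters \cite{Rob}. Write $P(z)=\sum_jc_jz^j$ and $P^*(z)=\sum_j\bar c_{4-j}z^j$. The zeros of $P^*$ are the mirror images of those of $P$. If $\nu_-=0$, the quotient $H=P/P^*$ is therefore holomorphic on the closed unit disc, and it has modulus one on the circle. Let $P_l^*$ be the truncation of $P^*$ at degree $l$. The Taylor series of $HP_l^*$ agrees with $P$ up to degree $l$, so Parseval's identity gives
\[
\sum_{j\le l}|c_j|^2\le\|HP^*_l\|^2=\|P^*_l\|^2=\sum_{j\le l}|c_{4-j}|^2 .
\]
For $l=0$ and $l=1$ this says that
\[
E_0:=|\phi_0|^2-|\phi_4|^2\ge0,\qquad E_1:=E_0+16\left(|\phi_1|^2-|\phi_3|^2\right)\ge0 .
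\]
By \eqref{rest}, $\F(e_0)=(7E_0+E_1)/2\ge0$, and $e_0$ was an arbitrary observer.

For item 2, suppose that $\F\ge0$ and $\nu_-\ge\nu_+$. The integral in \eqref{poisson} is non-positive and has a non-negative integrand, so $\F$ vanishes on null vectors. By Remark \ref{equality} there is no radiation, and hence $\nu_-=0$.

For item 3, the condition on the sum is \eqref{a}. By Theorem \ref{main} it suffices to show that, under \eqref{a}, the first alternative in \eqref{b} excludes outward PNDs. That alternative puts us in Case 3 of the proof of that theorem. Write $D+iC=\lambda_1X+\lambda_2Y$. From $D\wedge C=X\wedge Y$ we get $\im(\bar\lambda_1\lambda_2)=1$. At a non-real zero of $D+iC$, the quotient $Y/X=-\lambda_1/\lambda_2$ thus has positive imaginary part. By \eqref{herglotz}, $\im x>0$, and the PND points inwards.
\end{proof}

\begin{remark}
The case $\nu_+=\nu_-=0$ reproduces the list of PND configurations in Theorem 2 of \cite{FS}. Theorem 3 of \cite{FS} is the part of item 1 with $N_-=0$. Its converse fails on an open set of data. Indeed, in example \eqref{ex} with $1<\lambda<31/4$, the argument of $\Phi$ increases strictly and $\re\Phi$ has just two zeros. The winding number is one, so $(N_+,N_-)=(3,1)$. One PND points outwards although the radiation is strictly incoming, and both properties survive small perturbations.
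\end{remark}

\begin{remark}
Item 3 cannot occur for Petrov types N and D. For type III it has a simple form. Let the triple PND point inwards and the simple one outwards. In a suitable frame, and up to a constant factor, $P(z)=z^3(1-\rho z)$ with $0\le\rho<1$. Then \eqref{FQ} gives
\[
\F(u)=\tfrac12\,t\left[(1-4\rho^2)t^2+3|w-2\rho t|^2\right].
\]
This is non-negative if $\rho\le1/2$. At $t=w=1$ it equals $2(1-\rho)(1-2\rho)$, which is negative if $\rho>1/2$. The projections of the two PNDs onto $\scri$ define observers with relative speed $2\rho/(1+\rho^2)$. Outgoing radiation is therefore absent exactly when this speed is at most $4/5$.
\end{remark}

\section{Consequences for boundary conditions}\label{sec:bc}

One might hope to use the absence of incoming radiation as a covariant absorbing boundary condition. The next result shows that, on an open set of data which contains the usual black holes, this condition is reflective.

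\begin{thm}[Rigidity of one-way data]\label{rigid}
Let $U\subset\scri$ be open and connected, and let the radiation be one-way at each point of $U$. Its direction may depend on the point.
\begin{enumerate}
\item There is no radiation at the points where $N_+=N_-=2$. These include all points where some member $X$ of the pencil satisfies $X(L,L)>0$ for every null $L$ tangent to $\scri$.
\item Suppose that $D$ is divergence-free, as in vacuum, and that throughout $U$
\begin{equation}\label{nondeg}
N_+=N_-=2,\qquad \det(D+iC)\ne0 .
\end{equation}
Then \eqref{prop} holds on $U$ with constant $\beta$ and $\gamma$. If $C$ and $D$ are real-analytic, it is enough to assume \eqref{nondeg} at one point.
\item Condition \eqref{nondeg} holds at every point of $U$ where, in some orthonormal frame, $D_{\alpha\beta}=\operatorname{diag}(p_1+p_2,p_1,p_2)$ with $p_1p_2>0$. In particular, it holds where the holographic pressures are positive.
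\end{enumerate}
\end{thm}

\begin{proof}
If $N_+=N_-$, then $\nu_+=\nu_-$. By Theorem \ref{pnd}, radiation is then either absent or present in both directions. If $X(L,L)>0$ for all null $L$, the curve $\Phi(\theta)$ stays in an open half-plane bounded by a line through the origin. It has no zeros and winding number zero, so $N_+=N_-=2$ by Lemma \ref{sumrule}. This proves item 1.

Under \eqref{nondeg} we can thus write locally $D+iC=e^{i\vartheta}X$, with $\vartheta$ and $X$ real and smooth and $\det X\ne0$. As in \cite[Section 3]{FS}, we take the divergence within $\scri$:
\[
\nabla^\alpha X_{\alpha\beta}+iX_{\alpha\beta}\nabla^\alpha\vartheta=0 .
\]
The imaginary part gives $\nabla\vartheta=0$. So $\vartheta$ is constant modulo $\pi$ on $U$, and $D\sin\vartheta=C\cos\vartheta$. Condition \eqref{nondeg} is open. If it holds at one point, the last identity holds near that point, and for analytic data it extends to $U$.

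For item 3, $D(L_\theta,L_\theta)=p_1(1+\cos^2\theta)+p_2(1+\sin^2\theta)$ never vanishes. Item 1 gives $N_\pm=2$ and $C=\mu D$ with $\mu$ real. Then $\det(D+iC)=(1+i\mu)^3\det D\ne0$.
\end{proof}

\begin{remark}
In vacuum with positive holographic pressures, four conditions on a connected open set are therefore equivalent: no incoming radiation, no outgoing radiation, no radiation, and $C=\mu D$ with constant $\mu$. The last is the boundary condition treated in \cite{Fr} for $\mu=0$ and in \cite{Sou} for $\mu\neq0$.

For example, the stress tensor of Kerr--AdS with positive mass is that of a perfect fluid with positive pressure, and $C=0$; see \cite{Muk}. Consider a vacuum development of initial data that agree with Kerr--AdS data near infinity. If it has no incoming radiation, then $\mu=0$, so $\scri$ is conformally flat for as long as the pressures stay positive. There is no conflict with the dissipative conditions of \cite{Fr,HLSW}, which refer to a chosen frame. In this regime, any radiation that they let through goes both ways in the sense of Criterion \ref{c2}.
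\end{remark}

\subsection{Vacuum examples and closed cuts}

The field equations exclude none of the algebraic cases found above. To see this we use the following known theorem \cite{FG,Kich}. Let $h$ be a real-analytic Lorentzian metric in three dimensions, and let $g^{(3)}$ be a real-analytic, symmetric, traceless and divergence-free tensor. Then the Fefferman--Graham series with free data $(h,g^{(3)})$ converges near any compact subset of the boundary, and defines a vacuum metric with $\Lambda<0$. For this metric, $D$ and $C$ are fixed non-zero multiples of $g^{(3)}$ and of the Cotton--York tensor of $h$, respectively \cite{FS,Sou}.

\begin{lemma}\label{vac}
Every pair $(C,D)$ occurs at a point of $\scri$ in some vacuum spacetime. There is also a vacuum spacetime with $\scri\simeq(-\varepsilon,\varepsilon)\times\mathbb T^2$ whose radiation is strictly incoming everywhere.
\end{lemma}

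\begin{proof}
We begin with the torus. Take
\[
h=-d\tau^2+(\delta_{ij}+\tau^3m_{ij})\,dx^idx^j ,
\]
with $m_{ij}$ constant, symmetric and traceless. To first order in $\tau$, the only non-zero Ricci components are $R_{ij}=3\tau m_{ij}$. So at $\tau=0$ the tensor $C$ is purely spatial and equals a fixed non-zero multiple of $\epsilon_{0i}{}^km_{kj}$. It can be any spatial traceless symmetric tensor.

Let $D$ depend only on $\tau$, with $D_{\tau i}=0$ and with its spatial trace-free part prescribed analytically. The divergence equation reduces to a linear ordinary differential equation for $D_{\tau\tau}$, which we solve with $D_{\tau\tau}(0)=0$. We can thus arrange $\Phi=e^{2i\theta}$ at $\tau=0$. Then $\F(u)=4t^3$ by \eqref{FQ}, and strict positivity persists for small $|\tau|$.

For the first claim, consider metrics $h$ that differ from the flat one by homogeneous cubic polynomials. The value of $C$ at the origin is a linear, Lorentz-equivariant function of their coefficients, and it is non-zero by the example above. Symmetric traceless tensors form an irreducible representation, so this function is onto. Given $h$, prescribe the two spatial trace-free components of $D$ analytically. The divergence equation is then a Cauchy--Kovalevskaya system for the three components $D^{0\alpha}$, so $D$ can take any value at the origin.
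\end{proof}

By a \emph{cut} we mean a closed connected spacelike surface in $\scri$. It is orientable by our assumptions. The next obstruction uses the same topological idea as the non-existence of isotropic antennas \cite{Mathis}.

\begin{thm}[Closed cuts]\label{cuts}
Let $\Gamma$ be a cut.
\begin{enumerate}
\item Suppose that $\Gamma$ is not a torus, and that at each of its points $d\ne0$ and no PND is tangent to $\scri$. Then $N_+=N_-=2$ on $\Gamma$, so radiation goes both ways wherever it is present on $\Gamma$.
\item Suppose in addition that $\Gamma$ lies in a connected open set $U\subset\scri$ on which the radiation is one-way, $C$ and $D$ are real-analytic and $D$ is divergence-free. Then \eqref{prop} holds on $U$ with constant $\beta$ and $\gamma$.
\item The radiation can be strictly one-way at all points of $\Gamma$ only if $\Gamma$ is a torus. For a torus this does occur in vacuum.
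\end{enumerate}
\end{thm}

\begin{proof}
Let $e_0$ be the future unit normal of $\Gamma$ within $\scri$. Writing null vectors as $e_0+v$ turns $\Phi$ into a function on the unit tangent bundle of $\Gamma$. Under the hypotheses of item 1 it has no zeros, so $d\arg\Phi$ is a closed one-form. By Lemma \ref{sumrule} its integral over a fibre is $\pi(N_+-N_-)$, and by continuity this does not depend on the fibre.

Pull the form back by a unit vector field with finitely many singularities, and apply Stokes' theorem outside small discs around them. Each boundary circle contributes the fibre integral times the index of the singularity. By the Poincar\'e--Hopf theorem,
\[
(N_+-N_-)\,\chi(\Gamma)=0 .
\]
As $\chi(\Gamma)\neq0$ and $N_++N_-=4$, item 1 follows, with the help of Theorem \ref{pnd}.

For item 2, by Theorem \ref{rigid} it is enough to find a point of $\Gamma$ where $\det(D+iC)\neq0$. At each point of $\Gamma$, $D+iC$ is a complex multiple of a real tensor $X$ whose quartic has no real zeros. Suppose that $\det X=0$ everywhere on $\Gamma$. Among the singular tensors listed in the proof of Theorem \ref{main}, the only ones without real zeros are $X_0+X_4x^4$ with $X_0X_4>0$. Their kernel is a spacelike line. Projecting it onto $\Gamma$ gives a continuous line field, which contradicts $\chi(\Gamma)\ne0$.

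For item 3, strictly one-way radiation has $\F(L_\theta)\neq0$ for all $\theta$. Then $\Phi$ has no zeros by \eqref{Wr}, and $N_+\ne N_-$ by \eqref{poisson}. By item 1, $\Gamma$ is a torus. Lemma \ref{vac} provides the example.
\end{proof}

\begin{remark}
By Remark \ref{interior}, data without incoming radiation on a spherical cut are always marginal. At some point of the cut, an arbitrarily small change of $(C,D)$ produces incoming radiation. No field equation or energy condition is needed for this conclusion.
\end{remark}

\section{Discussion}

Theorem \ref{main} extends the characterisation in \cite{FS} from the equation $\F=0$ to the inequalities $\F\geq0$ and $\F\leq0$. Null directions alone decide whether radiation is present. They do not always decide its direction, and \eqref{b} is exactly the missing condition. In terms of PNDs, one-way radiation needs a majority pointing along the flux. Unanimity is not needed, and Theorem \ref{pnd} says precisely when a majority is enough.

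Near a Kerr--AdS black hole, or on a spherical cut with $d\neq0$ and no tangent PNDs, there is no majority. There the one-sided criterion is as strong as the two-sided one, and under the hypotheses of Theorems \ref{rigid} and \ref{cuts} it reduces to \eqref{prop} with constant coefficients. Wald and Wang \cite{WW} have conjectured that these are the only covariant, conservative and well-posed boundary conditions. We do not prove that conjecture, but we arrive at the same family from a sign condition on the tidal flux.

All our statements concern radiation as defined by Criteria \ref{c1} and \ref{c2}. The vacuum examples are constructed only near $\scri$, and we have not studied whether they extend to regular interiors.

\appendix

\section{The flux in terms of binary quartics. (Proof of Lemma \ref{dict})}\label{appA}

Represent the vector $u+sn$, with $u$ tangent to $\scri$, by the Hermitian matrix
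\[
V^{AA'}=\begin{pmatrix}a&b-is\\b+is&c\end{pmatrix}.
\]
Its determinant is minus the squared norm of the vector, and null vectors have the form $\xi^A\bar\xi^{A'}$. We use three standard facts \cite{PR}. One of the tensors $d\pm i\,{}^*d$ is a constant multiple of $\varphi_{ABCD}\varepsilon_{A'B'}\varepsilon_{C'D'}$, with $\varphi$ totally symmetric. The Bel--Robinson tensor is $\varkappa\,\varphi_{ABCD}\bar\varphi_{A'B'C'D'}$, with $\varkappa$ a positive constant. The PNDs are given by the zeros of $\varphi_{ABCD}\xi^A\xi^B\xi^C\xi^D$.

The matrix of $n$ is $-i\varepsilon$, with $\varepsilon^{01}=1$, and tangent vectors have real symmetric matrices $U$. Contracting twice with $n$ and normalising $\varphi$ suitably, we obtain
\[
(D\pm iC)(u,u)=\varphi_{ABCD}U^{AB}U^{CD}.
\]
By \eqref{Xuu}, a component of $\varphi$ with $k$ indices equal to $1$ is $D_k\pm iC_k$. Denote by $D_{ABCD}$ and $C_{ABCD}$ the real symmetric spinors with components $D_k$ and $C_k$. The first line of \eqref{flux} becomes
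\begin{equation}\label{spin}
\F(u)=\pm2\varkappa\,\varepsilon^{AE}D_{ABCD}\,C_{EFGH}\,U^{BF}U^{CG}U^{DH}=\pm2\varkappa\sum_{j,k=0}^3G_{jk}\,p_{j,k+1}.
\end{equation}
Here $G_{jk}$ is the coefficient of $x^jy^k$ in $(a+bx+by+cxy)^3$, namely
\[
G=\begin{pmatrix}
a^3&3a^2b&3ab^2&b^3\\
3a^2b&3a^2c+6ab^2&6abc+3b^3&3b^2c\\
3ab^2&6abc+3b^3&3ac^2+6b^2c&3bc^2\\
b^3&3b^2c&3bc^2&c^3
\end{pmatrix}.
\]
The sum in \eqref{spin} is then $Q_p(a,b,c)$.

To fix the sign and the constant, take $L=L(0)=(e_0+e_1)/2$. By \eqref{matrix}, $XL=-X_0(e_0-e_1)+2X_1e_2$ modulo $L$. The second line of \eqref{flux} gives $\F(L)=8p_{01}$. So the upper sign holds, $\varkappa=4$, and $\F=8Q_p$.

Now change the spinor basis by $\xi\mapsto(\xi^0+i\xi^1,\ \xi^0-i\xi^1)/\sqrt2$. This map has determinant $-i$ and sends $(a,b,c)$ to $(w,t,\bar w)$. It sends the spinor of $L_\theta$ to $(e^{i\theta/2},e^{-i\theta/2})$. By \eqref{Phi}, the new components of $D+iC$ and $D-iC$ are $\phi_k$ and $\bar\phi_{4-k}$. The new minors of $(D,C)$ are therefore $\frac i2\pi_{jk}$. The contraction in \eqref{spin} contains one $\varepsilon$, so it acquires one factor of the determinant. Hence $Q_p(a,b,c)=\frac12Q_\pi(w,t,\bar w)$, which completes \eqref{FQ}.

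Next,
\[
DC'-CD'=\sum_{j<k}(k-j)\binom4j\binom4k\,p_{jk}\,x^{j+k-1}=4\,Q_p(1,x,x^2).
\]
This is the first formula in \eqref{Wr}. The second follows from $L_\theta=(d\theta/dx)\,L(x)$. Finally, the spinor $\xi=(1,x)$ is principal exactly when $D(x)+iC(x)=0$. Its null vector has $a=1$, $b+is=x$ and $c=|x|^2$, and is a positive multiple of \eqref{kz} with $z=(1+ix)/(1-ix)$.

\section{Evaluation of the invariants}\label{appB}

For a quartic with coefficients $X_k$ let
\[
I=X_0X_4-4X_1X_3+3X_2^2,\qquad J=X_0X_2X_4+2X_1X_2X_3-X_2^3-X_0X_3^2-X_1^2X_4 .
\]
The matrix \eqref{matrix} has $\tr X^2=8I$ and $\det X=-16J$. The discriminant of its characteristic polynomial is thus
\begin{equation}\label{disc}
\tfrac12(\tr X^2)^3-27(\det X)^2=256\,(I^3-27J^2),
\end{equation}
which is the classical discriminant of the quartic $X(x)$. For two tensors with minors $p_{jk}=X_jY_k-X_kY_j$, matrix multiplication gives
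\[
\tr XY=4(X_0Y_4+X_4Y_0)-16(X_1Y_3+X_3Y_1)+24X_2Y_2
\]
and
\[
[X,Y]=4\begin{pmatrix}-q_0&-q_+&0\\2q_-&0&-2q_+\\0&q_-&q_0\end{pmatrix},\qquad \tr\big([X,Y]^2\big)=32\,(q_0^2-4q_-q_+),
\]
where $q_0=p_{04}-2p_{13}$, $q_-=p_{03}-3p_{12}$ and $q_+=p_{14}-3p_{23}$.

\subsection*{Null kernel}
If $X_2=X_3=X_4=0$, then $\tr X^2=0$, $\tr XY=4(p_{04}-4p_{13})$, $p_{23}=0$ and $p_{04}p_{13}=p_{03}p_{14}$. Therefore
\begin{equation}\label{Snull}
\begin{split}
\Sv&=-32(p_{04}-4p_{13})^2+32(p_{04}-2p_{13})^2-128(p_{03}-3p_{12})p_{14}\\
&=384\,(p_{12}p_{14}-p_{13}^2).
\end{split}
\end{equation}

\subsection*{Spacelike kernel}
For the pair \eqref{nf}, put $I_0=y_0^2-4m+3y_2^2$. Then $\tr(sX+Y)^2=8(I_0-s^2)$ and $\tr\big([X,Y]^2\big)=128(y_0^2-m)$, so that
\[
\Sv=-128I_0+128(y_0^2-m)=384\,\delta .
\]
At the two roots of $s^2=I_0$ one has $J(sX+Y)=2\kappa-\sigma y_0+s(y_1^2-y_3^2)$. Using the identities
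\begin{equation}\label{ids}
(y_1^2-y_3^2)^2=\sigma^2-4m^2,\qquad \kappa^2+4\delta^3=m^2(4m-3y_2^2),
\end{equation}
we find
\begin{align*}
\Rv&=(-8)^3(-16)^2\left[(2\kappa-\sigma y_0)^2-I_0(\sigma^2-4m^2)\right]\\
&=-2^{17}\left[4m^2y_0^2-4\kappa\sigma y_0+(4m-3y_2^2)\sigma^2-16\delta^3\right].
\end{align*}
Since $\Sv^3=27\cdot2^{17}\cdot16\,\delta^3$, the first formula in \eqref{Delta} follows. Multiplying it by $m^2$ and using the second identity in \eqref{ids} gives the other.

\end{document}
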